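# Scalable magic monotones from graphs and codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell magic can be estimated from Bell measurements at a sampling cost that does not grow with the number of qubits, but its monotonicity was left open. Here, we give a necessary and sufficient criterion for monotonicity that covers Bell magic, the stabilizer entropies and every other indecomposable generalized stabilizer purity. Such a purity is a monotone exactly when its homogeneous root is a norm on state vectors. Bell magic fails this test: measuring one qubit can raise the additive Bell magic of $N$ qubits by $N/6-O(1)$. We then construct infinite families of additive monotones from graphs and Coxeter groups. Infinitely many of them are estimated from the same data as Bell magic, with a sampling cost independent of $N$. The smallest new example among the complete bipartite graphs rules out a conversion that all integer-order stabilizer entropies allow. As an application, we show that stabilizer protocols need asymptotically at least $3.727$ $T$ states per CCZ state, even if the fidelity and the success probability only have to stay above a positive constant.

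## I. Introduction

Stabilizer operations become universal when they are supplied with non-stabilizer states [1]. The resource in these states is called magic. It is quantified by monotones, which are functions that stabilizer operations cannot increase [2]. Monotones such as the stabilizer extent bound the cost of simulation and state synthesis [3,4], but they are defined by optimization problems of exponential size.

Haug and Kim introduced Bell magic, which is estimated from two-copy Bell measurements with a sampling cost independent of the system size [5]. They proved that it is faithful, Clifford invariant and, in logarithmic form, additive. They also found numerically that measurements do not increase it on average, and left the proof open.

Later work has concentrated on the stabilizer entropies [6]. These are not monotones for orders below two [7], but Leone and Bittel proved monotonicity for all integer orders $\alpha\ge2$ [8]. The odd orders can be estimated from Bell measurements [9]. To our knowledge, no other additive monotones with such a measurement scheme are known.

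The remaining candidates are the generalized stabilizer purities, which come from the commutant of the Clifford group [10–12]. Every multiplicative monotone with an unbiased estimator on a fixed number of copies is of this form [13]. However, it has not been known which of these candidates are monotones.

Here, we show that an indecomposable purity is a monotone if and only if it defines a norm. We disprove the monotonicity of Bell magic and construct infinitely many monotones that are measured in the same way. The norms also bound approximate and probabilistic state conversion. For the preparation of CCZ states from $T$ states we obtain a lower bound of $3.727$, where the stabilizer extent gives $3.634$ [4] and the stabilizer entropies give $3.712$.

Our proofs adapt ideas from the theory of graph norms, namely the tensor-power argument of Hatami [14], the reflection argument of Conlon and Lee [15] and the transitivity argument of Sidorenko [16]. Reflection positivity and Coxeter groups have also been used to construct entanglement monotones [17].

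Sec. II fixes the notation, which is collected in Tab. I. Sec. III gives the criterion, Sec. IV the new monotones and Sec. V their measurement. Sec. VI treats Bell magic and Sec. VII compares with the stabilizer entropies. State conversion follows in Sec. VIII and a discussion in Sec. IX. The proofs are in the appendices.

## II. Preliminaries

We consider $N$ qubits and set $d=2^N$. Pauli strings are labelled by $x=(a,b)\in V=\mathbb F_2^N\times\mathbb F_2^N$, with $\sigma_x=\bigotimes_j i^{a_jb_j}X^{a_j}Z^{b_j}$. We write $[x,y]=0$ if $\sigma_x$ and $\sigma_y$ commute, and $[x,y]=1$ otherwise. States have unit length, while vectors need not. The Pauli spectrum of a vector $\psi$ is

$$p_\psi(x)=\langle\psi|\sigma_x|\psi\rangle^2 .\tag{1}$$

The Fourier transform $\hat w(x)=d^{-1}\sum_y(-1)^{[x,y]}w(y)$ is unitary and is its own inverse. The identity $d^{-1}\sum_y(-1)^{[x,y]}\sigma_yA\sigma_y=\mathrm{tr}(\sigma_xA)\sigma_x$ gives

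$$w(x)=|\langle f|\sigma_x|g\rangle|^2\quad\Longrightarrow\quad \hat w(x)=\langle f|\sigma_x|f\rangle\langle g|\sigma_x|g\rangle .\tag{2}$$

In particular $\hat p_\psi=p_\psi$, and $p_\psi/d$ is a probability distribution for every state.

The stabilizer purities and entropies are

$$P_\alpha=d^{-1}\sum_xp_\psi(x)^\alpha,\qquad M_\alpha=\frac{\log_2P_\alpha}{1-\alpha}.\tag{3}$$

Throughout, $\alpha\ge2$ is an integer. The stabilizer fidelity $F_{\rm STAB}(\psi)$ is the largest squared overlap of $\psi$ with a stabilizer state.

A stabilizer protocol is a finite adaptive sequence of Clifford unitaries, preparations of $|0\rangle$, computational basis measurements, random choices and discarded qubits. Measuring a qubit just before it is discarded does not change the channel, so we always do this. Each run is then described by a Kraus operator $L_j$, with $\sum_jL_j^\dagger L_j=I$. The protocol converts $\psi$ into $\phi$ deterministically if every $L_j\psi$ is proportional to $\phi$.

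| Name | Symbol |
|---|---|
| Number of qubits, dimension | $N$, $d$ |
| Pauli spectrum | $p_\psi$ |
| Replica code with $2k$ slots | $C$ |
| Multilinear form of a code | $\Lambda_C$ |
| Purity of a code or graph | $\Pi_C$, $\Pi_G$ |
| Additive magic | $\mathcal M_C$, $\mathcal M_G$ |
| Vertices and edges of a graph | $n$, $m$ |
| Bell magic, additive Bell magic | $\mathcal B$, $\mathcal B_{\rm a}$ |
| Number of Bell measurements | $N_{\rm Q}$ |

*Table I. Notation.*

## III. Monotones and norms

Take $2k$ coordinates, which we call slots, and label each of them as a bra or a ket. A *replica code* is a self-dual code $C\subset\mathbb F_2^{2k}$ in which every word has the same weight modulo 4 on the bra slots as on the ket slots. For $N$-qubit vectors $f_1,\dots,f_{2k}$, we define

$$\Lambda_C(f_1,\dots,f_{2k})=\sum_z\ \prod_{i\ \rm bra}\overline{f_i(z_i)}\prod_{i\ \rm ket}f_i(z_i).\tag{4}$$

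The sum runs over the binary $N\times2k$ matrices $z$ whose rows lie in $C$, and $z_i$ is the $i$th column. We set

$$\Pi_C(\psi)=|\Lambda_C(\psi,\dots,\psi)|,\qquad\|\psi\|_C=\Pi_C(\psi)^{1/2k},\qquad\mathcal M_C=-\log_2\Pi_C .\tag{5}$$

With $k$ bras and $k$ kets, replica codes are the stochastic Lagrangian subspaces of Ref. [10], and the $\Pi_C$ are the generalized stabilizer purities on $k$ copies [11–13]. They are also weight enumerators of higher genus [18]. Every $\mathcal M_C$ is additive and Clifford invariant, and it vanishes on stabilizer states.

We call $C$ indecomposable if it is not a direct sum of codes on two disjoint non-empty sets of slots. Every purity is a product of indecomposable ones.

**Theorem 1.** For an indecomposable replica code with $k\ge2$, the following are equivalent.

(a) $\Pi_C(\phi)\ge\Pi_C(\psi)$ whenever a stabilizer protocol converts $\psi$ into $\phi$ deterministically.

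(b) For all $N$ and all vectors $f_i$, the Hölder inequality

$$|\Lambda_C(f_1,\dots,f_{2k})|\le\prod_i\|f_i\|_C\tag{6}$$

holds.

(c) $\|\cdot\|_C$ is a norm for every $N$.

(d) Every stabilizer protocol satisfies

$$\|\psi\|_C^2\le\sum_j\|L_j\psi\|_C^2 .\tag{7}$$

For an arbitrary replica code, (b) still implies (a), (c) and (d).

The proof is given in Appendix A. Eq. (7) states that $1-\Pi_C^{1/k}$ cannot increase on average, and by convexity the same follows for $1-\Pi_C$. Thus, monotonicity under deterministic protocols already forces strong monotonicity. If Eq. (6) fails, the proof shows that $\mathcal M_C$ can increase by an arbitrarily large amount.

The criterion is restrictive. We also show in Appendix A that the permutation automorphisms of an indecomposable code obeying (a) must act transitively on its slots.

## IV. Graph magic

We now construct codes that obey Eq. (6). Let $G$ be a connected graph with $n$ vertices and $m$ edges that contains a cycle. Parallel edges are allowed, but loops are not. We place a Pauli label on every vertex and define

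$$\Pi_G(\psi)=d^{-(n+1)}\sum_{y_1,\dots,y_n\in V}\ \prod_{\{i,j\}\in G}p_\psi(y_i+y_j),\qquad\mathcal M_G=-\log_2\Pi_G .\tag{8}$$

We call $\mathcal M_G$ the *graph magic*. As shown in Appendix B, $\Pi_G$ is the purity of a replica code $C_G$ on $k=2m$ copies. Further, $\mathcal M_G\ge0$, with equality only for stabilizer states.

Two vertices joined by $\alpha$ parallel edges give $\Pi_G=P_\alpha$. The triangle with one doubled edge gives $\Pi_G=1-\mathcal B$. These two known measures are therefore special cases of Eq. (8).

Let $Z_G(w_1,\dots,w_m)$ denote the sum in Eq. (8) with a separate weight function $w_e$ on each edge, and let $Z_G(w)$ denote the case of equal weights. We call $G$ *weakly norming* if

$$Z_G(w_1,\dots,w_m)\le\prod_eZ_G(w_e)^{1/m}\tag{9}$$

for all $N$ and all non-negative $w_e$. This is the defining inequality of the weakly norming graphs of Refs. [14,15], restricted to weights that depend on $y_i+y_j$. It holds for all complete bipartite graphs $K_{n_1,n_2}$ and all hypercubes [14], and for parallel edges it is the ordinary Hölder inequality.

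A second family comes from a finite Coxeter group $W$ of odd rank $2r+1\ge3$. The slots are the elements of $W$, and the bras are the elements of even length. The code $C_W$ is spanned by the indicator vectors of the cosets $w\langle J\rangle$, where $J$ is a set of $r+1$ standard generators. These codes were introduced by Coble and Barg [19] and include the self-dual Reed–Muller codes.

**Theorem 2.** Eq. (6) holds for $C_G$ when $G$ is weakly norming, and for every $C_W$. The code of the symmetric group $S_4$ is that of the complete graph $K_4$. Hence $\mathcal M_G$ is a faithful additive monotone for every weakly norming graph and for $K_4$, and $1-\Pi_G^{1/2m}$ is a strong monotone.

The two parts are proven in Appendices B and C. The case of parallel edges recovers the monotonicity of the stabilizer entropies [8].

## V. Measuring graph magic

A Bell measurement on two copies of $\psi$ returns two bits $u,v$ for each qubit. They give the eigenvalues $(-1)^u$ of $X\otimes X$ and $(-1)^v$ of $Z\otimes Z$.

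Let $A$ be the binary vertex–edge incidence matrix of $G$ with one row removed. If $G$ has an odd number of spanning trees, then $AA^{\mathsf T}$ is invertible over $\mathbb F_2$, and we define

$$E=A^{\mathsf T}(AA^{\mathsf T})^{-1}A .\tag{10}$$

We perform one Bell measurement for each edge and collect the outcomes for qubit $j$ in vectors $u_j,v_j\in\mathbb F_2^m$. We show in Appendix D that

$$\Pi_G(\psi)=\mathbb E\prod_{j=1}^N(-1)^{v_j^{\mathsf T}Eu_j}.\tag{11}$$

> **Algorithm 1: Graph magic**
>
> **Input:** the matrix $E$ and the outcomes of $N_{\rm Q}$ Bell measurements, with $N_{\rm Q}$ a multiple of $m$.
>
> 1. Split the outcomes into groups of $m$ and assign the members of each group to the edges.
> 2. For each group, compute the sign $\prod_j(-1)^{v_j^{\mathsf T}Eu_j}$.
> 3. Return the mean $\hat\Pi_G$ of these signs.

The signs are independent and take the values $\pm1$. By Hoeffding's inequality, $|\hat\Pi_G-\Pi_G|\le\epsilon$ with probability at least $1-\delta$ once

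$$N_{\rm Q}\ge\frac{2m}{\epsilon^2}\ln\frac2\delta .\tag{12}$$

This bound does not depend on $N$, and the post-processing takes time $O(mNN_{\rm Q})$. For an odd number of parallel edges, Eq. (11) estimates $P_\alpha$ from Bell data as in Ref. [9].

The graph $K_{n_1,n_2}$ has $n_1^{n_2-1}n_2^{n_1-1}$ spanning trees. Thus, every pair of odd integers $n_1,n_2\ge3$ gives a monotone that Algorithm 1 measures. For $K_{3,3}$, we arrange nine outcomes in a $3\times3$ array. The exponent $v^{\mathsf T}Eu$ is then a sum of seven terms, one for each row, one for each column and one for the whole array. Each term is the parity of $u$ times the parity of $v$ on that set.

Graphs with an even number of spanning trees, such as $K_4$, can be measured at a cost independent of $N$ if the conjugate state $\bar\psi$ is also available (Appendix D). The same resource is used for even-order entropies in Ref. [9] and for general purities in Ref. [13].

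## VI. Non-monotonicity of Bell magic

Bell magic $\mathcal B$ is twice the probability that $\sigma_{r_1+r_2}$ and $\sigma_{r_3+r_4}$ anticommute, where $r_1,\dots,r_4$ are independent Bell outcomes. Its additive version is $\mathcal B_{\rm a}=-\log_2(1-\mathcal B)$ [5].

**Theorem 3.** For every integer $r\ge3$, there is a state $\Psi$ of $N=12r+1$ qubits such that both outcomes of a computational basis measurement of the first qubit leave states $\Psi'$ with

$$\mathcal B_{\rm a}(\Psi')\ge\mathcal B_{\rm a}(\Psi)+2r-15 .\tag{13}$$

The two states are related by a Clifford unitary.

For $r\ge8$, this disproves monotonicity on average for both $\mathcal B$ and $\mathcal B_{\rm a}$. After a Clifford correction, it also disproves monotonicity under deterministic protocols.

The construction in Appendix E combines a cubic phase state with a random state. Its smallest violating instance has 97 qubits, so it does not conflict with numerical tests on small systems. The violation is limited, as we also show that a deterministic protocol can at most double $\mathcal B_{\rm a}$.

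## VII. Comparison with stabilizer entropies

Each norm bounds the stabilizer fidelity by $F_{\rm STAB}(\psi)\le\|\psi\|_C^2$ (Appendix G). For parallel edges, this is the known bound $F_{\rm STAB}\le P_\alpha^{1/2\alpha}$ [7]. We prove in Appendix F that every state satisfies

$$F_{\rm STAB}\le\Pi_{K_{3,3}}^{1/18}\le P_3^{1/6}.\tag{14}$$

The bound from $K_{3,3}$ is thus never weaker than that from $M_3$, the lowest order with an unbiased Bell estimator.

For $N$ copies of $|T\rangle=(|0\rangle+e^{-i\pi/4}|1\rangle)/\sqrt2$, the exact value of $-\log_2F_{\rm STAB}$ is $0.228N$ [3]. The best stabilizer entropy gives the lower bound $0.113N$, while $K_{3,3}$ gives $0.155N$.

Graph magic also gives new obstructions. For $|A_\phi\rangle=\cos\frac\phi2|0\rangle+\sin\frac\phi2|1\rangle$ and $w=\sin^2\phi\cos^2\phi$, we find

$$\Pi_{K_{3,3}}(A_\phi)=1-\tfrac92w+\tfrac92w^2-\tfrac34w^3 .\tag{15}$$

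The state $A_{\pi/4}$ is Clifford equivalent to $T$. It follows from Eq. (15) that

$$M_\alpha(A_{\pi/8}^{\otimes5})>M_\alpha(T^{\otimes2})\ \text{ for all }\alpha\ge2,\qquad\mathcal M_{K_{3,3}}(A_{\pi/8}^{\otimes5})<\mathcal M_{K_{3,3}}(T^{\otimes2}).\tag{16}$$

All the monotones $M_\alpha$ permit the deterministic conversion of five copies of $A_{\pi/8}$ into two $T$ states, but $\mathcal M_{K_{3,3}}$ forbids it. The monotonicity of graph magic is therefore not a consequence of that of the stabilizer entropies.

## VIII. Approximate state conversion

Monotonicity in the sense of Theorem 1(a) constrains exact conversions. The triangle inequality lets us treat errors and postselection as well.

**Theorem 4.** Let $C$ obey Eq. (6). Suppose that a stabilizer protocol with input $|T\rangle^{\otimes N_{\rm T}}$ succeeds with probability $P_{\rm s}$, and that its output conditioned on success has fidelity $F=\langle\phi|\rho|\phi\rangle$ with a state $\phi$. Then

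$$N_{\rm T}\,\mathcal M_C(T)\ \ge\ \mathcal M_C(\phi)-k\log_2\frac1{P_{\rm s}F}.\tag{17}$$

The proof is given in Appendix G. It uses the symmetry of the $T$ state in the same way as the calculation of its stabilizer extent [3]. Fidelity-dependent cost bounds in terms of the stabilizer entropies were recently given in Ref. [20]. Together with Algorithm 1, Eq. (17) turns Bell data from an unknown pure state into a lower bound on the cost of preparing it approximately.

We now apply Eq. (17) to $N_{\rm CCZ}$ copies of $|{\rm CCZ}\rangle=8^{-1/2}\sum_z(-1)^{z_1z_2z_3}|z\rangle$. A count in Appendix H gives

$$\Pi_{K_4}(T)=\frac{19}{64},\qquad\Pi_{K_4}({\rm CCZ})=\frac{709}{65536}.\tag{18}$$

With $k=12$, we obtain

$$P_{\rm s}F\le\left(\frac{19}{64}\right)^{(R\,N_{\rm CCZ}-N_{\rm T})/12},\qquad R=\frac{\log(65536/709)}{\log(64/19)}\approx3.7272 .\tag{19}$$

At any fixed ratio $N_{\rm T}/N_{\rm CCZ}<R$, the product of success probability and fidelity decays exponentially.

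The stabilizer extent gives the ratio $3.634$ [4]. The largest value of $M_\alpha({\rm CCZ})/M_\alpha(T)$ is $3.712$, attained at $\alpha=2$. Four $T$ states per CCZ state are sufficient [21].

## IX. Discussion

We characterized monotonicity for the indecomposable generalized stabilizer purities. Bell magic is not a monotone, but its measurement scheme gives access to infinitely many monotones beyond the stabilizer entropies. These differ only in the classical post-processing, so they can be evaluated on Bell data that have already been recorded.

Eq. (12) controls the additive error of $\Pi_G$. Resolving $\mathcal M_G$ to constant accuracy with Algorithm 1 takes of order $4^{\mathcal M_G}$ samples. As with Bell magic, the method is efficient for values up to $O(\log N)$, and the sharper bounds from a larger graph can cost more samples.

Our measurement scheme assumes pure states. The monotones themselves extend to mixed states by a roof construction, as in Ref. [8]. One maximizes $\sum_i\|\psi_i\|_C^2$ over all decompositions $\rho=\sum_i|\psi_i\rangle\langle\psi_i|$, and Eq. (7) shows that no protocol decreases this quantity. We do not claim that the extension can be measured efficiently.

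Two questions remain. Theorem 1 is an analytic criterion, and we have no combinatorial list of all codes that satisfy it. Our bound also leaves the cost of approximate CCZ preparation between $3.727$ and $4$, and other codes may narrow this gap.

## Appendix A: Proof of the criterion

We drop the subscript $C$. The form $\Lambda$ is additive in each argument and factorizes over tensor products. Conjugating all arguments conjugates its value.

The form is also unchanged when the same Clifford gate acts on all arguments [10]. A CNOT adds one row of $z$ to another. The phase gate contributes a factor of one by the weight condition. Hadamard gates on all slots fix $\sum_{c\in C}|c\rangle$, since $C$ is self-dual. As $\Pi(|0\rangle)=1$, adding or removing a qubit in a basis state preserves $\|\cdot\|$.

**(b) implies (c).** Expanding $\Lambda$ at $f+g$ and applying Eq. (6) to each term gives $\Pi(f+g)\le(\|f\|+\|g\|)^{2k}$. Homogeneity is clear. The projectors $(I\pm Z_j)/2$ are averages of Clifford unitaries, so they do not increase $\|\cdot\|$. Hence $\|\psi\|\ge|\psi(z)|$ for every basis string $z$, which gives definiteness.

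**(b) implies (d), and (d) implies (a).** Let $\psi=|0\rangle g_0+|1\rangle g_1$. Summing over the first row of $z$ gives

$$\Lambda(\psi,\dots,\psi)=\sum_{c\in C}\Lambda(g_{c_1},\dots,g_{c_{2k}}).\tag{A1}$$

By Eq. (6), $\Pi(\psi)\le\sum_{c\in C}\prod_i\|g_{c_i}\|$.

After reordering the slots, a self-dual code has a generator matrix $(I\,|\,O)$ with $OO^{\mathsf T}=I$. Each half of $c$ therefore runs through $\mathbb F_2^k$ exactly once. The Cauchy–Schwarz inequality between the two halves bounds the sum by $(\|g_0\|^2+\|g_1\|^2)^k$, so that

$$\big\|\,|0\rangle g_0+|1\rangle g_1\big\|^2\le\|g_0\|^2+\|g_1\|^2 .\tag{A2}$$

This is Eq. (7) for one measurement. All other elementary steps satisfy Eq. (7) with equality, and induction along the protocol proves (d). If $L_j\psi=\lambda_j\phi$ with $\sum_j|\lambda_j|^2=1$, then Eq. (7) reads $\|\psi\|^2\le\|\phi\|^2$, which is (a).

**Amplifying a violation.** This step follows Ref. [14]. Suppose that $g_1,\dots,g_{2k}$ violate Eq. (6). After rescaling, we have $\|g_i\|\le1$ and $|\Lambda(g_1,\dots,g_{2k})|>1$. Set $f_i=(g_i\otimes\bar g_i)^{\otimes t}$. For any given $Q>0$ and large enough $t$,

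$$\Pi(f_i)\le1,\qquad\Lambda(f_{j_1},\dots,f_{j_{2k}})\ge0\ \text{ for all }j_1,\dots,j_{2k},\qquad\Lambda(f_1,\dots,f_{2k})\ge Q .\tag{A3}$$

**(c) implies (b).** If (b) fails, Eq. (A3) gives $\Pi(\sum_if_i)\ge Q$. The triangle inequality gives $\Pi(\sum_if_i)\le(2k)^{2k}$, which is a contradiction for large $Q$.

**(a) implies (b).** We need two consequences of indecomposability.

First, for a set $S$ of slots, let $C_S$ be the subcode supported in $S$. It is self-orthogonal, so $\dim C_S\le|S|/2$. If equality holds, $C_S$ is self-dual on $S$. The restriction of any codeword to $S$ is orthogonal to $C_S$ and then lies in $C_S$, so $C$ splits. Now put the one-qubit state $|+\rangle$ in the slots of $S$ and $|0\rangle$ in the others. The value of $\Lambda$ is

$$\mu(S)=2^{\dim C_S-|S|/2}.\tag{A4}$$

Thus $\mu(S)<1$ unless $S$ is empty or contains all slots, in which case $\mu(S)=1$.

Second, the columns $\gamma_1,\dots,\gamma_{2k}\in\mathbb F_2^k$ of a generator matrix are distinct. Two equal columns would give a word of weight two in $C^\perp=C$, whose support has $\mu=1$.

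Assume that (b) fails and take the vectors of Eq. (A3). Add a register of $2k$ blocks with $\ell$ qubits each. Let $H_j$ apply a Hadamard gate to every qubit of block $j$. Define

$$\phi=\sum_{j=1}^{2k}f_j\otimes H_j|0\rangle,\qquad\Psi=\frac1{\sqrt{2k}}\sum_{i=1}^{2k}|\gamma_i\rangle\otimes H_i\phi .\tag{A5}$$

The vectors $H_j|0\rangle$ are linearly independent, so $\phi\ne0$. The vectors $\Psi$ and $\phi$ have the same Euclidean length, so normalization does not affect the comparison of their purities. Measuring the first $k$ qubits of $\Psi$ reveals $i$. Applying $H_i$ and discarding these qubits then yields $\phi$ deterministically.

Expanding the purity of $\phi$ gives

$$\Pi(\phi)=\sum_{j_1,\dots,j_{2k}}\Lambda(f_{j_1},\dots,f_{j_{2k}})\prod_{l=1}^{2k}\mu(\{i:j_i=l\})^{\ell}.\tag{A6}$$

As $\ell\to\infty$, only the terms with all $j_i$ equal survive. Hence $\Pi(\phi)\le2k+1$ for large $\ell$.

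In the expansion of $\Pi(\Psi)$, every term is non-negative. This follows from Eq. (A3), because $|\gamma_i\rangle$ and $H_iH_j|0\rangle$ have non-negative amplitudes. We keep the single term that has $|\gamma_i\rangle\otimes f_i\otimes H_iH_i|0\rangle$ in slot $i$. Since $H_i^2=I$ and $\Lambda(|\gamma_1\rangle,\dots,|\gamma_{2k}\rangle)=1$, we get $\Pi(\Psi)\ge(2k)^{-k}Q$.

As $Q$ is arbitrary, $\Pi(\Psi)$ exceeds $\Pi(\phi)$ by any desired factor, and (a) fails. This proves Theorem 1.

**Transitivity.** We adapt the argument of Ref. [16]. Assume (b) and let $\psi=\sum_jt_j|\gamma_j\rangle$ with all $t_j>0$. Let $D_i$ be the value of $\Lambda$ with $|\gamma_1\rangle$ in slot $i$ and $\psi$ elsewhere. Placing $\psi+\epsilon|\gamma_1\rangle$ in slot $i$ of Eq. (6) gives

$$\Pi(\psi)+\epsilon D_i\le\Pi(\psi)+\frac\epsilon{2k}\sum_jD_j+O(\epsilon^2)$$

for both signs of $\epsilon$. Hence all $D_i$ coincide as polynomials in the $t_j$. The coefficient of $t_2\cdots t_{2k}$ in $D_i$ counts the automorphisms of $C$ that send slot $i$ to slot 1. It is positive for $i=1$, and therefore for every $i$.

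## Appendix B: Codes from graphs

For a linear code $B\subset\mathbb F_2^m$, let $B_N$ be the set of tuples $(x_1,\dots,x_m)\in V^m$ whose $2N$ coordinate rows lie in $B$. Define

$$Z_B(w_1,\dots,w_m)=d^{-\dim B}\sum_{x\in B_N}\prod_ew_e(x_e).\tag{B1}$$

Inserting the Fourier transform and summing over $B_N$ gives the duality

$$Z_B(w_1,\dots,w_m)=Z_{B^\perp}(\hat w_1,\dots,\hat w_m).\tag{B2}$$

From now on, $B$ is the cut space of $G$. It has dimension $n-1$, and $B^\perp$ is the cycle space. Every element of $B_N$ arises as $x_{\{i,j\}}=y_i+y_j$ from exactly $d^2$ vertex labellings. Hence $Z_G=Z_B$, and

$$\Pi_G(\psi)=Z_B(p_\psi)=Z_{B^\perp}(p_\psi).\tag{B3}$$

**The replica code.** We assign two copies to each edge. Then $\Pi_G$ is the expectation value of $\omega^{\otimes N}$ in $\psi^{\otimes2m}$, where

$$\omega=\frac1{|B|}\sum_{a,b\in B}\ \bigotimes_e\sigma_{(a_e,b_e)}\otimes\sigma_{(a_e,b_e)} .\tag{B4}$$

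For $s,t\in\mathbb F_2^m$, the summand maps $|s,t\rangle$ to $(-1)^{b\cdot(a+s+t)}|s+a,t+a\rangle$. After the sum over $b$, the matrix element $\langle s',t'|\omega|s,t\rangle$ is the indicator function of

$$C_G=\{(s',t';s,t):\ s+s'=t+t'\in B,\ \ s'+t\in B^\perp\}.\tag{B5}$$

This code has length $4m$ and dimension $2m$. With $a=s+s'$, the difference between the bra and ket weights is $2\,a\cdot(a+s+t)=0$ modulo 4. This condition implies self-orthogonality, so $C_G$ is a replica code. Its form is

$$\Lambda_{C_G}=Z_B(w_1,\dots,w_m),\qquad w_e(x)=\langle f_e|\sigma_x|g_e\rangle\langle f'_e|\sigma_x|g'_e\rangle ,\tag{B6}$$

where $f_e,f'_e,g_e,g'_e$ fill the four slots of edge $e$.

**Faithfulness.** Choose a spanning tree. Its edge labels are free and determine all other labels. Therefore

$$\Pi_G=\mathbb E\prod_{e\notin\rm tree}p_\psi(x_e),\tag{B7}$$

where the tree labels are drawn independently from $p_\psi/d$. This shows that $\Pi_G\le1$.

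The label of an edge outside the tree is a sum of one or more tree labels, and the label zero has positive probability. Thus, $\Pi_G=1$ forces $p_\psi=1$ on its support. There are then $d$ Pauli strings with expectation value $\pm1$, and $\psi$ is a stabilizer state.

**The Hölder inequality.** Let $G$ be weakly norming. Write $h_e(x)=|\langle f_e|\sigma_x|g_e\rangle|^2$, and define $h'_e$ in the same way from $f'_e,g'_e$. The Cauchy–Schwarz inequality and Eq. (9) give

$$|\Lambda_{C_G}|^2\le Z_B(h_1,\dots,h_m)\,Z_B(h'_1,\dots,h'_m)\le\prod_e\big[Z_B(h_e)Z_B(h'_e)\big]^{1/m}.\tag{B8}$$

By Eq. (2), $\hat h_e(x)=\langle f_e|\sigma_x|f_e\rangle\langle g_e|\sigma_x|g_e\rangle$. We pass to the dual code and apply the Cauchy–Schwarz inequality again:

$$Z_B(h_e)=Z_{B^\perp}(\hat h_e)\le\sqrt{Z_{B^\perp}(p_{f_e})\,Z_{B^\perp}(p_{g_e})}=\sqrt{\Pi_G(f_e)\,\Pi_G(g_e)} .\tag{B9}$$

In the bound on $|\Lambda_{C_G}|$, each of the $4m$ vectors now contributes its purity to the power $1/4m$. This is Eq. (6).

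For completeness, we recall why $K_{n_1,n_2}$ obeys Eq. (9). For fixed labels on the first side, the sum factorizes over the $n_2$ vertices of the second side. Hölder's inequality with exponent $n_2$ reduces the claim to weights that depend only on the endpoint on the first side. The same step with the sides exchanged then gives Eq. (9).

## Appendix C: Codes from Coxeter groups

Coble and Barg proved the following duality [19]. In a finite Coxeter group of rank $\rho$, the span of the standard cosets of rank $j$ is the dual of the span of those of rank $\rho+1-j$.

Hence $C_W$ is self-dual. A vector lies in $C_W$ exactly when it has even weight on every standard coset of rank $r+1$. Each such coset contains equally many bras and kets. On a self-orthogonal code, the difference between bra and ket weights is additive modulo 4. Thus $C_W$ is a replica code.

**Reflection.** We follow the method of Ref. [15]. Fix a standard generator $s$. Let $W^+$ be the set of $w$ for which $sw$ is longer than $w$, and let $W^-=sW^+$. Left multiplication by $s$ exchanges these halves, permutes the standard cosets and exchanges bras with kets.

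Suppose that a coset $w\langle J\rangle$ meets both halves. It then contains elements $w'\in W^+$ and $w's'\in W^-$ with $s'\in J$. The exchange property of Coxeter groups gives $sw'=w's'$ [22], so the coset is invariant under $s$.

The constraints in Eq. (4) therefore either lie inside one half or belong to an invariant coset. A constraint of the second kind requires that the sums of the columns $z_w$ over the two halves of the coset agree. Let $\gamma$ be the list of these sums.

For an assignment $f=(f_w)_{w\in W}$, let $S_\gamma(f)$ be the part of Eq. (4) that involves only the slots in $W^+$. It is summed subject to the constraints inside $W^+$ and to the prescribed values $\gamma$. With $(sf)_w=f_{sw}$, we have

$$\Lambda(f)=\sum_\gamma S_\gamma(f)\,\overline{S_\gamma(sf)} .\tag{C1}$$

Let $\pi_s(w)$ be the shorter of $w$ and $sw$. Applying the Cauchy–Schwarz inequality to Eq. (C1) gives

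$$|\Lambda(f)|^2\le\Lambda(f\circ\pi_s)\,\Lambda\big((sf)\circ\pi_s\big),\tag{C2}$$

and both factors on the right are non-negative.

**Folding.** Take a finite list of vectors with purities at most one. Among all assignments of vectors from this list to the slots, choose $f$ with maximal $|\Lambda(f)|$. By Eq. (C2), $f\circ\pi_s$ is again maximal.

The maps $\pi_s$ never increase length, and every element other than the identity is shortened by one of them. Repeated passes through all generators therefore map the whole group to the identity. It follows that a constant assignment is maximal, so $|\Lambda|\le1$ for all assignments.

For arbitrary vectors $f_w$, we divide each by a number larger than $\|f_w\|$ and let these numbers decrease to $\|f_w\|$. This proves Eq. (6).

**The tetrahedron.** For $W=S_4$, identify an ordering $(i,j,k,l)$ with the vertex $i$, the edge $\{i,j\}$ and the face $\{i,j,k\}$ of a tetrahedron. The generator $s_h$ exchanges positions $h$ and $h+1$. A standard coset of rank two consists of all orderings with a given vertex, a given edge or a given face.

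The four orderings of an edge $e$ are $w,ws_1,ws_3,ws_1s_3$ with $w$ even. Call their bits $s'_e,s_e,t_e,t'_e$, in this order. The three kinds of constraints then read as follows.

- The edge constraints give $s+s'=t+t'$.
- The face constraints say that $s+s'$ has even weight on every triangle, so it lies in the cut space.
- The vertex constraints say that $s'+t$ has even weight at every vertex, so it lies in the cycle space.

These are the conditions of Eq. (B5) for $K_4$, which completes the proof of Theorem 2.

## Appendix D: Bell measurement estimator

The rows of $A$ form a basis of $B$, and $AA^{\mathsf T}$ is the reduced Laplacian of $G$ modulo 2. By the matrix-tree theorem, it is invertible exactly when the number of spanning trees is odd. In this case $\mathbb F_2^m=B\oplus B^\perp$, and $E$ projects onto $B$ along $B^\perp$.

On a Bell state with bits $u,v$, the operator $\sigma_{(a,b)}\otimes\sigma_{(a,b)}$ has eigenvalue $(-1)^{ab+au+bv}$. The operator $\omega$ of Eq. (B4) is thus diagonal in the Bell basis, with eigenvalue

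$$\frac1{|B|}\sum_{a,b\in B}(-1)^{a\cdot(b+u)+b\cdot v}=\sum_{b\in B:\ b+u\in B^\perp}(-1)^{b\cdot v}=(-1)^{v^{\mathsf T}Eu}.\tag{D1}$$

Taking the product over the qubits proves Eq. (11).

For $K_{3,3}$, the cycle space consists of the $3\times3$ arrays with even rows and columns. Its projector is $(I+J)\otimes(I+J)$, where $J$ is the all-ones matrix. Hence $E=I\otimes J+J\otimes I+J\otimes J$, which is the rule stated in Sec. V.

For a general graph, a Bell measurement on $\psi\otimes\bar\psi$ samples from $p_\psi/d$ [9]. We use $n-1$ such samples as the tree labels in Eq. (B7). For each remaining edge, we measure $\sigma_{x_e}$ on two fresh copies. The product of all these outcomes is a sign with mean $\Pi_G$.

## Appendix E: Counterexample for Bell magic

For two states of the same size, define

$$\Gamma(\xi,\eta)=d^{-2}\sum_{x,y}(-1)^{[x,y]}p_\xi(x)^2p_\eta(y)^2=d^{-2}\sum_{x,y}p_\xi(x)p_\xi(y)p_\eta(x+y)^2 .\tag{E1}$$

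The two forms agree because $\hat p_\xi=p_\xi$. The first form shows that $\Gamma$ is symmetric.

For independent Bell outcomes of $\psi$, we have $\mathbb E(-1)^{[r_1+r_2,x]}=p_\psi(x)^2$. Fourier inversion then gives

$$1-\mathcal B(\psi)=\mathbb E(-1)^{[r_1+r_2,\,r_3+r_4]}=\Gamma(\psi,\psi).$$

By the second form of Eq. (E1), this is the purity $\Pi$ of the triangle with one doubled edge, whose code $C$ has 16 slots. The quantity $\Gamma(\xi,\eta)$ is the value of $\Lambda$ with $\eta$ on the two parallel edges and $\xi$ on the other two. We now choose two states of $3r$ qubits that violate Eq. (6). Set $q=2^r$, so that $d=q^3$.

**The cubic phase state.** Identify the basis strings with $\mathbb F_q^3$ and let

$$\xi(z)=d^{-1/2}(-1)^{\mathrm{Tr}(z_1z_2z_3)},\tag{E2}$$

where $\mathrm{Tr}$ is the field trace. For a shift $a\ne0$, the difference between the exponents at $z+a$ and $z$ is a quadratic function of $z$. Its bilinear form is $\mathrm{Tr}\det(a,z,z')$, with radical $\mathbb F_qa$ and hence rank $2r$. The squared Fourier coefficients of such a quadratic phase are $0$ or $\lambda=q^{-2}$. For $a=0$, only the identity has a non-zero expectation value.

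Thus $p_\xi^2=\lambda p_\xi+(1-\lambda)\delta_0$, and

$$\sum_xp_\xi(x)^2=q+1-q^{-2}.\tag{E3}$$

Inserting the expression for $p_\xi^2$ into the first form of Eq. (E1) gives

$$d^2\,\Pi(\xi)=\lambda^2d\sum_xp_\xi(x)^2+2\lambda(1-\lambda)d+(1-\lambda)^2\le2q+3 .\tag{E4}$$

**The random state.** The matrix with entries $(-1)^{[x,y]}$ has operator norm $d$. Separating the terms with $x=0$ or $y=0$, every state satisfies

$$d^2\,\Pi(\eta)\le1+2\sum_{x\ne0}p_\eta(x)^2+d\sum_{x\ne0}p_\eta(x)^4 .\tag{E5}$$

For a Haar random state and $x\ne0$, the variable $(1+\langle\sigma_x\rangle)/2$ has the ${\rm Beta}(d/2,d/2)$ distribution. Hence

$$\mathbb E\,p_\eta(x)^j=\frac{(2j-1)!!}{(d+1)(d+3)\cdots(d+2j-1)} .$$

The right side of Eq. (E5) therefore has mean at most $7+105/d$. For $r\ge3$, we can fix a state $\eta$ with $d^2\,\Pi(\eta)\le8$.

**The violation.** Keeping only the terms $x=y$ in the second form of Eq. (E1) gives $d^2\,\Gamma(\xi,\eta)\ge q+3/4$. Consequently,

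$$\frac{\Gamma(\xi,\eta)^2}{\Pi(\xi)\,\Pi(\eta)}\ge\frac{(q+3/4)^2}{8(2q+3)}\ge\frac q{16}.\tag{E6}$$

Now define

$$\phi_0=\xi\otimes\eta\otimes\bar\xi\otimes\bar\eta,\qquad\phi_1=\eta\otimes\xi\otimes\bar\eta\otimes\bar\xi,\qquad\Psi=\frac{|0\rangle\phi_0+|1\rangle\phi_1}{\sqrt2}.\tag{E7}$$

The states $\phi_0$ and $\phi_1$ differ by a permutation of qubits, and both have purity $\Pi(\xi)^2\Pi(\eta)^2$.

For $c\in C$, let $\Lambda_c(\xi,\eta)$ be the value of $\Lambda$ with $\xi$ in the slots where $c$ is zero and $\eta$ in the others. Eq. (A1) gives

$$\Pi(\Psi)=2^{-8}\sum_{c\in C}\big|\Lambda_c(\xi,\eta)\,\Lambda_c(\eta,\xi)\big|^2 .\tag{E8}$$

By Eq. (B5), the word supported on the eight slots of the parallel edges lies in $C$, and so does its complement. Each of these two words contributes $\Gamma(\xi,\eta)^4$ to the sum. With Eq. (E6), we conclude that

$$\frac{\Pi(\Psi)}{\Pi(\phi_0)}\ge2^{-7}\Big(\frac q{16}\Big)^2=2^{2r-15},$$

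which proves Theorem 3.

**The largest possible increase.** Let $x$ be the sum of two independent samples from $p_\psi/d$. Then $1-\mathcal B=\mathbb E\,p_\psi(x)^2$, and $\hat p_\psi=p_\psi$ gives $P_3=\mathbb E\,p_\psi(x)$. Hence $P_3^2\le1-\mathcal B\le P_3$. Since $P_3$ cannot decrease under deterministic protocols, $\mathcal B_{\rm a}$ can at most double.

## Appendix F: The complete bipartite graph

Write $p=p_\psi$ and define $g(x,x')=d^{-1}\sum_yp(y)p(y+x)p(y+x')$. Fixing one label on the side with three vertices gives

$$\Pi_{K_{3,n_2}}=d^{-2}\sum_{x,x'}g(x,x')^{n_2}.\tag{F1}$$

By Hölder's inequality $g\le P_3$, so $\Pi_{K_{3,3}}\le P_3\,\Pi_{K_{3,2}}$.

The graph $K_{3,2}$ consists of three paths of length two with common endpoints. Using its cycle space in Eq. (B3) and then Young's convolution inequality, we get

$$\Pi_{K_{3,2}}=d^{-2}\sum_{x,y}p(x)^2p(y)^2p(x+y)^2\le d^{-2}\,\|p^2\|_{3/2}^3=P_3^2 .\tag{F2}$$

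Thus $\Pi_{K_{3,3}}\le P_3^3$, which is the second inequality of Eq. (14).

For $A_\phi$, the spectrum takes the values $s=\sin^2\phi$ on $X$, $c=\cos^2\phi$ on $Z$ and zero on $Y$. Only pairs of edge-disjoint words of the cycle space contribute to $Z_{B^\perp}$. The non-zero words are nine 4-cycles and six 6-cycles, and any two of them share an edge. Hence

$$\Pi_{K_{3,3}}(A_\phi)=\tfrac1{16}\big[1+9(c^4+s^4)+6(c^6+s^6)\big].\tag{F3}$$

With $c+s=1$ and $cs=w$, this is Eq. (15). It equals $37/256$ for $T$ and $1037/2048$ for $A_{\pi/8}$. The second part of Eq. (16) follows from $(1037/2048)^5>1/32>(37/256)^2$.

For the first part, we use $P_\alpha(A_\phi)=(1+c^\alpha+s^\alpha)/2$:

| $\alpha$ | $P_\alpha(A_{\pi/8})$ | $P_\alpha(T)$ |
|---|---|---|
| $2$ | $7/8$ | $3/4$ |
| $3$ | $13/16$ | $5/8$ |
| $4$ | $49/64$ | $9/16$ |
| $\ge5$ | $\le93/128$ | $>1/2$ |

In every row, $P_\alpha(A_{\pi/8})^5<P_\alpha(T)^2$. The table also shows that $-\log_2P_\alpha(T)/2\alpha$ is largest at $\alpha=3$, where it is approximately $0.113$.

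## Appendix G: Bound on approximate conversion

Define the dual norm $\|\psi\|_*=\max_{\chi\ne0}|\langle\chi|\psi\rangle|/\|\chi\|$. It is Clifford invariant. It is also unchanged when a qubit in a basis state is added, because projecting $\chi$ onto that basis state does not increase $\|\chi\|$.

For $\psi=|0\rangle g_0+|1\rangle g_1$, choose $\chi_i$ with $\|\chi_i\|=\|g_i\|_*$ and $\langle\chi_i|g_i\rangle=\|g_i\|_*^2$. Testing $\psi$ against $|0\rangle\chi_0+|1\rangle\chi_1$ and using Eq. (A2) gives

$$\|g_0\|_*^2+\|g_1\|_*^2\le\|\psi\|_*^2 .$$

By induction along the protocol,

$$\sum_j\|L_j\psi\|_*^2\le\|\psi\|_*^2 .\tag{G1}$$

Now let $\tau=T^{\otimes N_{\rm T}}$. We have $|T\rangle\langle T|=(I+U)/2$, where $U=(X-Y)/\sqrt2$ is a Clifford unitary. Thus $|\tau\rangle\langle\tau|$ is an average of Clifford unitaries. The triangle inequality gives $|\langle\tau|\chi\rangle|\,\|\tau\|\le\|\chi\|$ for every $\chi$, so $\|\tau\|_*\le1/\|\tau\|$.

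Summing over the successful runs, we obtain

$$P_{\rm s}F=\sum_j|\langle\phi|L_j|\tau\rangle|^2\le\|\phi\|^2\sum_j\|L_j\tau\|_*^2\le\frac{\|\phi\|^2}{\|\tau\|^2}.\tag{G2}$$

Taking logarithms proves Theorem 4. For $N_{\rm T}=0$ and a protocol that prepares the closest stabilizer state, Eq. (G2) gives $F_{\rm STAB}(\phi)\le\|\phi\|^2$.

## Appendix H: Values for the tetrahedron

Suppose that $p_\psi$ equals $1$ at the identity, $\lambda$ on a set $D$ and zero elsewhere. Let $n_j$ be the number of ordered $j$-tuples of distinct labels that start with zero and have all pairwise sums in $D$. We fix one vertex label of $K_4$ to zero and sort the terms of Eq. (8) according to which labels coincide. This gives

$$\Pi_{K_4}=d^{-3}\big[1+n_2(4\lambda^3+3\lambda^4)+6n_3\lambda^5+n_4\lambda^6\big].\tag{H1}$$

For $T$, we have $\lambda=1/2$ and $D=\{X,Y\}$. Hence $n_2=2$ and $n_3=n_4=0$, so $\Pi_{K_4}(T)=19/64$.

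The CCZ state is Eq. (E2) with $r=1$. For $a\ne0$, the expectation value of $\sigma_{(a,b)}$ is non-zero exactly when $b$ is orthogonal to the radical $\{0,a\}$. Thus

$$\lambda=\tfrac14,\qquad D=\{(a,b):a\ne0,\ a\cdot b=0\},\qquad n_2=28 .$$

In a tuple counted by $n_j$, the non-zero labels $(a_i,b_i)$ have distinct non-zero $a_i$. The remaining conditions are linear in the $b_i$:

$$a_i\cdot b_i=0,\qquad a_i\cdot b_l=a_l\cdot b_i .\tag{H2}$$

There are three cases to count.

- **Two non-zero labels.** There are 42 choices of $(a_1,a_2)$, each with three independent conditions on six bits. Hence $n_3=42\cdot8=336$.
- **Three non-zero labels with independent $a_i$.** There are 168 choices, each with six independent conditions on nine bits. They contribute $168\cdot8=1344$.
- **Three non-zero labels with $a_3=a_1+a_2$.** There are 42 choices. Eq. (H2) reduces to $a_1\cdot b_1=a_2\cdot b_2=0$ and $a_1\cdot b_2=a_2\cdot b_1=a_1\cdot b_3=a_2\cdot b_3$. These five independent conditions leave 16 solutions, so the case contributes 672.

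The last two cases give $n_4=2016$, and

$$\Pi_{K_4}({\rm CCZ})=\frac1{512}\Big[1+\frac{532}{256}+\frac{2016}{1024}+\frac{2016}{4096}\Big]=\frac{709}{65536}.\tag{H3}$$

Finally, we compare with the stabilizer entropies. Here $P_\alpha({\rm CCZ})=(1+28\cdot4^{-\alpha})/8$ and $P_\alpha(T)=(1+2^{1-\alpha})/2$. The ratio $M_\alpha({\rm CCZ})/M_\alpha(T)$ is $\log(32/11)/\log(4/3)\approx3.712$ for $\alpha=2$ and $\log(128/23)/\log(8/5)\approx3.652$ for $\alpha=3$. For $\alpha\ge4$, it is at most $\log8/\log(16/9)<3.62$. All of these values are smaller than $R$.

## References

[1] S. Bravyi and A. Kitaev, Phys. Rev. A **71**, 022316 (2005).

[2] V. Veitch, S. A. H. Mousavian, D. Gottesman, and J. Emerson, New J. Phys. **16**, 013009 (2014).

[3] S. Bravyi, D. Browne, P. Calpin, E. Campbell, D. Gosset, and M. Howard, Quantum **3**, 181 (2019).

[4] M. Beverland, E. Campbell, M. Howard, and V. Kliuchnikov, Quantum Sci. Technol. **5**, 035009 (2020).

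[5] T. Haug and M. S. Kim, *Scalable measures of magic resource for quantum computers*, PRX Quantum **4**, 010301 (2023).

[6] L. Leone, S. F. E. Oliviero, and A. Hamma, Phys. Rev. Lett. **128**, 050402 (2022).

[7] T. Haug and L. Piroli, Quantum **7**, 1092 (2023).

[8] L. Leone and L. Bittel, *Stabilizer entropies are monotones for magic-state resource theory*, Phys. Rev. A **110**, L040403 (2024).

[9] T. Haug, S. Lee, and M. S. Kim, Phys. Rev. Lett. **132**, 240602 (2024).

[10] D. Gross, S. Nezami, and M. Walter, Commun. Math. Phys. **385**, 1325 (2021).

[11] X. Turkeshi, E. Tirrito, and P. Sierant, Nat. Commun. **16**, 2575 (2025).

[12] L. Bittel, J. Eisert, L. Leone, A. A. Mele, and S. F. E. Oliviero, *A complete theory of the Clifford commutant*, arXiv:2504.12263.

[13] L. Bittel and L. Leone, *Operational interpretation of the stabilizer entropy*, arXiv:2507.22883.

[14] H. Hatami, *Graph norms and Sidorenko's conjecture*, Israel J. Math. **175**, 125 (2010).

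[15] D. Conlon and J. Lee, *Finite reflection groups and graph norms*, Adv. Math. **315**, 130 (2017).

[16] A. Sidorenko, *Weakly norming graphs are edge-transitive*, Combinatorica **40**, 601 (2020).

[17] A. Gadde, S. Jain, and H. Kulkarni, arXiv:2406.17447; A. Gadde and S. Jain, arXiv:2509.06348.

[18] G. Nebe, E. M. Rains, and N. J. A. Sloane, Des. Codes Cryptogr. **24**, 99 (2001).

[19] N. J. Coble and A. Barg, *Coxeter codes: Extending the Reed–Muller family*, arXiv:2502.14746.

[20] *Stabilizer Rényi entropies for approximate state preparation cost*, arXiv:2612.29507.

[21] C. Jones, Phys. Rev. A **87**, 022328 (2013).

[22] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups* (Springer, 2005).
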